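\documentclass{amsart}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{theorem}{Theorem}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem*{thmA}{Theorem A}
\newtheorem*{thmB}{Theorem B}

\newcommand{\C}{\mathbb{C}}
\newcommand{\D}{\mathbb{D}}
\newcommand{\N}{\mathbb{N}}
\newcommand{\hC}{\widehat{\mathbb{C}}}
\newcommand{\cB}{\overline{B}}
\DeclareMathOperator{\re}{Re}

\begin{document}

\title[Analytic capacity jumps under an explicit motion]
{An explicit holomorphic motion under which analytic capacity jumps}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Ransford, Younsi and Ai proved that analytic capacity need not vary continuously under a holomorphic motion of the sphere. The known proofs rely on complex dynamics, S\l odkowski's extension theorem and deep results on harmonic measure. We give an elementary proof in which the set and the motion are defined by explicit formulas. The same example works for continuous analytic capacity. We also shorten the proof of the companion theorem that logarithmic capacity does vary continuously.
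\end{abstract}

\maketitle

\section{Introduction}

Let $\D$ be the open unit disk, $\hC$ the Riemann sphere, and $\cB(z,r)$ the closed disk with center $z$ and radius $r$. A \emph{holomorphic motion} of $\hC$ is a family of injective maps $h_\lambda:\hC\to\hC$, $\lambda\in\D$, such that $h_0$ is the identity and $\lambda\mapsto h_\lambda(z)$ is holomorphic for each $z$. We always require $h_\lambda(\infty)=\infty$, and we write $E_\lambda=h_\lambda(E)$.

The \emph{analytic capacity} of a compact set $K\subset\C$ is
\[
\gamma(K)=\sup\{|g'(\infty)| : g \text{ holomorphic on } \hC\setminus K,\ |g|\le1\},
\]
where $g'(\infty)=\lim_{z\to\infty}z(g(z)-g(\infty))$. Allowing only those $g$ that are continuous and bounded by $1$ on all of $\hC$ gives the \emph{continuous analytic capacity} $\alpha(K)\le\gamma(K)$. The \emph{logarithmic capacity} $c(K)$ is defined by
\[
\log\frac1{c(K)}=\inf_\nu\iint\log\frac1{|z-\zeta|}\,d\nu(z)\,d\nu(\zeta),
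\]
where $\nu$ ranges over the Borel probability measures on $K$.

Ransford, Younsi and Ai \cite{RYA} proved the following two theorems.

\begin{thmA}
There are a compact set $E\subset\C$ and a holomorphic motion of $\hC$ for which $\lambda\mapsto\gamma(E_\lambda)$ is not continuous on $\D$.
\end{thmA}

\begin{thmB}
For every compact set $E\subset\C$ and every holomorphic motion of $\hC$, the function $\lambda\mapsto c(E_\lambda)$ is continuous on $\D$.
\end{thmB}

\subsection*{Previous proofs}
Theorem A is the harder result, and we know of two proofs. Both start from the motion of the Julia sets of $z^2+\lambda/4$. Both extend it to the sphere by S\l odkowski's theorem, and both use Fatou's theorem that these Julia sets have no tangents for small $\lambda\ne0$.

The proof in \cite{RYA} continues with the measurable Riemann mapping theorem with parameters, conformal welding, and the Bishop--Carleson--Garnett--Jones theorem on singular harmonic measures. The later proof of Younsi \cite{You} avoids welding and uses Makarov's compression theorem instead. Both finish with the theorem that a compact subset of the circle with positive length has positive analytic capacity.

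Younsi also proved the analogue of Theorem A for $\alpha$, answering a question of Gauthier. That proof uses the Browder--Wermer theorem and bounded approximation in Dirichlet algebras. By combining his examples he obtained one set for which $\gamma$ and $\alpha$ are both discontinuous at $\lambda=0$.

\subsection*{What is new}
We prove the following more precise form of Theorem A from first principles.

\begin{theorem}\label{main}
There are an explicit compact set $E\subset\C$ and an explicit holomorphic motion of $\hC$ such that, for $\lambda\in\D$,
\[
\gamma(E_\lambda)=0\quad\text{if }\re\lambda>0,
\qquad\qquad
\gamma(E_\lambda)\ge1\quad\text{if }\re\lambda\le0.
\]
In particular, $\gamma(E_\lambda)$ is discontinuous at every point of the diameter $\re\lambda=0$.
\end{theorem}

The proof, in Section~\ref{s:main}, uses none of the theorems listed above. The two capacity estimates come from Cauchy's theorem and the convergence of $\sum n^{-2}$. A few more lines (Section~\ref{s:alpha}) give the same conclusion for $\alpha$, and hence Younsi's result. In Section~\ref{s:log} we prove Theorem B. The key tool there is Harnack's inequality, as in \cite{RYA}, but we need neither the Fekete--Szeg\H{o} theorem nor normal families.

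\subsection*{The idea and its sources}
Our set $E_\lambda$ is a four-corner Cantor set. Its $n$th generation consists of $4^n$ equal disks whose radii add up to
\[
L_n=(n+8)^2|a|^n,
\]
where $a$ depends holomorphically on $\lambda$ and equals $1$ at $\lambda=0$. The capacity vanishes if $L_n\to0$, and it is positive if $\sum 1/L_n<\infty$. These two criteria are crude, but because of the factor $(n+8)^2$ one of them applies for every $a$. Without that factor, $a=1$ would give the self-similar four-corner set, which has capacity zero \cite[Chapter IV]{Gar}. A Cantor set approach was suggested in \cite[Section 4]{RYA}, but was left incomplete because positive capacity at the critical parameter could not be established.

The ingredients are classical. The first criterion is Painlev\'e's, and the second is the bound for a Cauchy transform by a Newtonian potential; see \cite{Gar}, and \cite{MTV} for sharp estimates for such Cantor sets. Deforming Cantor sets by radial stretchings in nested disks is a standard device in quasiconformal distortion theory. It is used in \cite{ACMOU,UT} to produce borderline nonremovable sets. Cantor sets given by digit series with holomorphically varying scales are used in \cite{RY} to study Hausdorff dimension. No result from these sources is needed below.

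\section{Proof of Theorem \ref{main}}\label{s:main}

\subsection*{Step 1: the sets}
For $n\ge0$ and $\lambda\in\D$, put
\[
r_n=(n+8)^2\,4^{-n},\qquad
\rho=\tfrac34\bigl(\tfrac98\bigr)^2=\tfrac{243}{256},\qquad
a=a(\lambda)=\rho^{\lambda}.
\]
Powers of positive numbers are taken with the real logarithm. We have
\begin{equation}\label{e:ratio}
3r_{n+1}\le\rho\,r_n
\qquad\text{and}\qquad
\rho|a|=\rho^{1+\re\lambda}<1.
\end{equation}
Let $A=\{1,i,-1,-i\}$. To each word $w=w_1\cdots w_n\in A^n$ attach a disk of \emph{generation} $n$:
\[
D_w(\lambda)=\cB\bigl(z_w(\lambda),\,r_n|a|^n\bigr),
\qquad
z_w(\lambda)=2\sum_{k=1}^n w_k r_k a^k .
\]
The empty word gives $D_\varnothing=\cB(0,r_0)$, which does not depend on $\lambda$. The \emph{children} of $D_w(\lambda)$ are the four disks $D_{wj}(\lambda)$, $j\in A$. We need two facts.
\begin{itemize}
\item[(N)] For $w\in A^n$, the children of $D_w(\lambda)$ lie in $\cB(z_w(\lambda),3r_{n+1}|a|^{n+1})$. By \eqref{e:ratio} they lie in $\cB(z_w(\lambda),\rho r_n|a|^{n+1})$, and hence in the interior of $D_w(\lambda)$.
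\item[(S)] Two distinct disks of generation $n$ with the same parent have centers at least $2\sqrt2\,r_n|a|^n$ apart. So the distance between these disks is at least $(2\sqrt2-2)r_n|a|^n>\frac34r_n|a|^n$.
\end{itemize}
By induction, the disks of each generation are pairwise disjoint.

By \eqref{e:ratio}, $r_n|a|^n\le3^{-n}r_0$. Therefore the series
\[
\pi_\lambda(\omega)=2\sum_{k=1}^\infty\omega_kr_ka^k,
\qquad \omega=(\omega_1,\omega_2,\dots)\in A^{\N},
\]
converges uniformly in $(\lambda,\omega)$. Its sum is holomorphic in $\lambda$ and continuous in $\omega$, and it is the only point common to all the disks $D_{\omega_1\cdots\omega_n}(\lambda)$. Thus $\pi_\lambda$ is a bijection from $A^{\N}$ onto the compact set
\[
K_\lambda=\bigcap_{n\ge0}\ \bigcup_{w\in A^n}D_w(\lambda).
\]
We take $E=K_0$.

\subsection*{Step 2: the motion}
On the closed unit disk define
\[
S_\lambda(z)=z\,\max(|z|,\rho)^{\lambda}.
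\]
This map sends the circle $|z|=t$ bijectively onto the concentric circle of radius $t\max(t,\rho)^{\re\lambda}$. Since $\re\lambda>-1$, that radius increases strictly and continuously from $0$ to $1$ as $t$ does. So $S_\lambda$ is a bijection of the closed unit disk onto itself. It follows that, for $w\in A^n$,
\[
T_{w,\lambda}(z)=z_w(\lambda)+r_na^n\,S_\lambda\!\left(\frac{z-z_w(0)}{r_n}\right)
\]
is a bijection from $D_w(0)$ onto $D_w(\lambda)$.

On the children of $D_w(0)$ we have $|z-z_w(0)|\le\rho r_n$ by (N), so there
\[
T_{w,\lambda}(z)=z_w(\lambda)+a^{n+1}\bigl(z-z_w(0)\bigr).
\]
This similarity maps $D_{wj}(0)$ onto $D_{wj}(\lambda)$ for each $j\in A$. Hence $T_{w,\lambda}$ maps $P_w(0)$ bijectively onto $P_w(\lambda)$, where
\[
P_w(\lambda)=D_w(\lambda)\setminus\bigcup_{j\in A}D_{wj}(\lambda).
\]

For fixed $\lambda$, the disks containing a given point form a chain, which is empty, finite or infinite. Accordingly, $\hC$ is the disjoint union of $\hC\setminus D_\varnothing$, the sets $P_w(\lambda)$, and $K_\lambda$. Define
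\[
h_\lambda(z)=
\begin{cases}
z, & z\in\hC\setminus D_\varnothing,\\
T_{w,\lambda}(z), & z\in P_w(0),\\
\pi_\lambda(\omega), & z=\pi_0(\omega)\in K_0.
\end{cases}
\]
This map takes each piece of the partition for the parameter $0$ bijectively onto the corresponding piece for $\lambda$. So $h_\lambda$ is injective. It fixes $\infty$, and $h_0$ is the identity. For fixed $z$, the same formula applies for all $\lambda\in\D$, and that formula is holomorphic in $\lambda$. Thus $(h_\lambda)$ is a holomorphic motion of $\hC$, and $E_\lambda=K_\lambda$.

\subsection*{Step 3: the capacity is zero when $\re\lambda>0$}
Here $|a|<1$. Let $g$ be holomorphic on $\hC\setminus K_\lambda$ with $|g|\le1$. The $4^n$ disks of generation $n$ are disjoint, and their interiors cover $K_\lambda$ by (N). By Cauchy's theorem,
\[
|g'(\infty)|
=\biggl|\frac1{2\pi i}\sum_{w\in A^n}\int_{\partial D_w(\lambda)}g(z)\,dz\biggr|
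\le4^nr_n|a|^n=(n+8)^2|a|^n .
\]
Letting $n\to\infty$ gives $g'(\infty)=0$. Hence $\gamma(K_\lambda)=0$.

\subsection*{Step 4: the capacity is at least one when $\re\lambda\le0$}
Here $|a|\ge1$. Let $\mu$ be the distribution of $\pi_\lambda(\omega)$ when the digits $\omega_k$ are chosen independently and uniformly from $A$. It is a probability measure on $K_\lambda$ without atoms.

Fix $z\in\C$, and let $x$ be a point of $K_\lambda$ nearest to $z$. For $n\ge1$, let $F_n$ be the set of points of $K_\lambda$ whose digits first differ from those of $x$ in place $n$. These sets partition $K_\lambda\setminus\{x\}$, and $\mu(F_n)=3\cdot4^{-n}$. For $\zeta\in F_n$, fact (S) and the choice of $x$ give
\begin{equation}\label{e:far}
\tfrac34r_n\le|x-\zeta|\le|x-z|+|z-\zeta|\le2|z-\zeta|.
\end{equation}
Therefore
\begin{equation}\label{e:pot}
\int\frac{d\mu(\zeta)}{|z-\zeta|}
\le\sum_{n=1}^\infty3\cdot4^{-n}\cdot\frac{8}{3r_n}
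=\sum_{n=1}^\infty\frac8{(n+8)^2}
<\int_8^\infty\frac{8\,dt}{t^2}=1 .
\end{equation}
The function
\[
f(z)=\int\frac{d\mu(\zeta)}{z-\zeta},\qquad f(\infty)=0,
\]
is holomorphic on $\hC\setminus K_\lambda$. It satisfies $|f|<1$ by \eqref{e:pot}, and $f'(\infty)=\mu(K_\lambda)=1$. Hence $\gamma(K_\lambda)\ge1$. This proves Theorem~\ref{main}, and with it Theorem A. \qed

\section{Continuous analytic capacity}\label{s:alpha}

\begin{corollary}
Theorem \ref{main} holds with $\alpha$ in place of $\gamma$, for the same set and the same motion.
\end{corollary}

\begin{proof}
Since $\alpha\le\gamma$, only the case $\re\lambda\le0$ needs proof. By \eqref{e:pot}, the function $f$ of Step 4 is defined and bounded by $1$ on all of $\C$. It suffices to show that it is continuous there. The functions
\[
f_N(z)=\int\frac{\overline{z-\zeta}}{\max\bigl(|z-\zeta|,\frac38r_N\bigr)^2}\,d\mu(\zeta)
\]
are continuous on $\C$. Fix $z$, and let $F_n$ be as in Step 4. Since $r_n$ decreases, \eqref{e:far} shows that the integrands of $f_N(z)$ and $f(z)$ agree on $F_1\cup\dots\cup F_N$. On the remaining sets $F_n$ they differ by at most $1/|z-\zeta|$. As in \eqref{e:pot},
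\[
|f(z)-f_N(z)|\le\sum_{n>N}\frac8{(n+8)^2}.
\]
So $f_N\to f$ uniformly, and $f$ is continuous.
\end{proof}

\section{Proof of Theorem B}\label{s:log}

We apply Harnack's inequality directly to the kernel of the energy integral. (For condensers, energies under holomorphic motions were studied by Pouliasis \cite{Pou1,Pou2}.) The only fact about motions that we use is the basic $\lambda$-lemma of Ma\~n\'e, Sad and Sullivan \cite{MSS}: \emph{for every holomorphic motion of $\hC$, the map $(\lambda,z)\mapsto h_\lambda(z)$ is continuous on $\D\times\hC$.} This is also what makes the sets $E_\lambda$ in Theorem B compact.

We may assume that $E\ne\varnothing$. Fix $\lambda_0\in\D$ and $R>0$ with $\cB(\lambda_0,R)\subset\D$. By the $\lambda$-lemma, the set $\{h_\lambda(z):|\lambda-\lambda_0|\le R,\ z\in E\}$ is a compact subset of $\C$. Choose $M$ larger than its diameter, and put
\[
k_\lambda(z,\zeta)=\log\frac{M}{|h_\lambda(z)-h_\lambda(\zeta)|}\qquad(z,\zeta\in E).
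\]
For $z\ne\zeta$, this is a positive harmonic function of $\lambda$ on the disk $|\lambda-\lambda_0|<R$. On that disk, Harnack's inequality gives
\begin{equation}\label{e:harnack}
\tau^{-1}k_{\lambda_0}\le k_\lambda\le\tau\,k_{\lambda_0},
\qquad
\tau=\frac{R+|\lambda-\lambda_0|}{R-|\lambda-\lambda_0|}.
\end{equation}
This also holds for $z=\zeta$, where all three terms are $+\infty$.

Since $h_\lambda:E\to E_\lambda$ is a homeomorphism, the probability measures on $E_\lambda$ are exactly the images of the probability measures $\nu$ on $E$. Hence
\[
\log\frac{M}{c(E_\lambda)}=\inf_\nu\iint k_\lambda\,d\nu\,d\nu\in[0,+\infty].
\]
Integrate \eqref{e:harnack}, take the infimum over $\nu$, and apply $t\mapsto e^{-t}$. The result is
\[
\left(\frac{c(E_{\lambda_0})}{M}\right)^{\tau}
\le\frac{c(E_\lambda)}{M}
\le\left(\frac{c(E_{\lambda_0})}{M}\right)^{1/\tau},
\]
which is valid also when $c(E_{\lambda_0})=0$. As $\lambda\to\lambda_0$ we have $\tau\to1$, and so $c(E_\lambda)\to c(E_{\lambda_0})$. \qed

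\end{document}
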